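# Minimax rates for deep compositional generative models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax Wasserstein rate for learning the law of $g(Z)$, where $Z$ is uniform on $[0,1]^d$ and $g$ is a composition of $\beta$-Hölder functions of $t\ge4$ variables. No injectivity, manifold or density assumption is made. The rate has three phases, separated at $d=\beta(t-2)+2$ and $d=\beta t$, and a GAN attains it in each. This resolves a problem of Lee, Kwon and Chae for these classes: their lower bound is attainable exactly in the first phase, and their upper bound is never sharp. We also obtain matching bounds for layers of unequal arity and smoothness when the latent dimension is large.

## 1. The problem and previous results

We observe $n$ independent copies of
$$X=g(Z)+\sigma\xi,\qquad Z\sim\mathrm{Unif}[0,1]^d,\quad \xi\sim N(0,I_D),$$
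where $Z$ and $\xi$ are independent, $3\le d\le D$ and $0\le\sigma\le1$. The target is the law $Q_g$ of $g(Z)$.

The generator belongs to the class $\mathcal G$ of compositions
$$g=G_q\circ\cdots\circ G_0,\qquad G_i:\mathbb R^{d_i}\to\mathbb R^{d_{i+1}},\quad d_0=d,\quad d_{q+1}=D.$$
Each coordinate of $G_i$, called a *node*, is a function $f$ of $t_i$ of the inputs, with $\|f\|_{C^{\beta_i}(\mathbb R^{t_i})}\le K$. We assume $\beta_i\ge1$, $t_i\le\min(d,d_i)$ and $K\ge1$. The $C^\beta$ norm controls the derivatives of order less than $\beta$ and the Hölder seminorm of the highest ones, so $\beta=1$ means bounded and Lipschitz.

This is the model of Chae, Kim, Kim and Lin [3] and of Lee, Kwon and Chae [7]. They define the nodes on cubes, which by Whitney extension only changes $K$. The minimax risk is
$$\mathfrak M_n(\sigma)=\inf_{\hat Q}\sup_{g\in\mathcal G}\mathbb E\,W_1(\hat Q,Q_g).$$

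Constants in $\lesssim$ and $\asymp$ may depend on the architecture and $K$, but not on $n$ or $\sigma$. The symbols $\lessapprox$, $\gtrapprox$ and $\approx$ also hide a fixed power of $\log n$. We take $n$ large throughout.

The best known bounds that use the compositional structure are those of [7, Theorems 2 and 4], which improved on [3]:
$$\max_i n^{-\beta_i/(2\beta_i+t_i-2)}\ \lesssim\ \mathfrak M_n(\sigma)\ \lessapprox\ \max_i n^{-\beta_i/(2\beta_i+t_i)}+\sigma. \tag{1}$$
The upper exponent is the minimax exponent for compositional regression [9]. The authors of [7] single out reducing this gap as a main open problem. They ask for an estimator that attains the lower bound, and whether a GAN can be minimax.

The case without compositional structure ($q=0$, $t_0=d$) was settled by Stéphanovitch, Aamari and Levrard [10]. For noiseless data and a latent torus, they attain $n^{-\beta/(2\beta+d-2)}$ with a GAN. The same exponent was known for smooth densities on cubes and manifolds [8, 4, 11]. These results do not benefit from $t_i<d$. To my knowledge, the gap in (1) has remained open in that case.

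## 2. Results

**Theorem 1.** Let $t_i=t$ and $\beta_i=\beta$ for all $i$, with $4\le t\le d$. Suppose that $q\ge\lceil\log_t d\rceil+1$, that $d_1,\dots,d_q\ge4d$, and that $K$ is large enough. Then, uniformly in $\sigma\in[0,1]$,
$$
\mathfrak M_n(\sigma)\approx\sigma+
\begin{cases}
n^{-\beta/(2\beta+t-2)}, & d\le\beta(t-2)+2,\\[2pt]
n^{-\beta^2/(2\beta^2+d-2)}, & \beta(t-2)+2\le d\le\beta t,\\[2pt]
n^{-\beta/(2\beta+t-2t/d)}, & d\ge\beta t.
\end{cases}
$$
The same holds for $t\in\{2,3\}$ if $d=t$ or $d\ge t\beta^2/(2\beta-1)$, with one more layer required when $t=2$.

The depth condition is mild: $\lceil\log_t d\rceil$ layers are needed before any node can depend on all the latent variables.

In contrast to regression, the exponent is therefore not determined by $(t,\beta)$. The lower bound in (1) is correct up to a critical latent dimension and too small by a power of $n$ beyond it. The upper exponent in (1) is reached only in the limit $d\to\infty$.

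Theorem 1 follows from two results for general architectures. Put $b=\min_i\beta_i$ and $\gamma_i=\max(b,d/t_i)$, and define
$$
\kappa_i=\frac1{\beta_i}\max\Big\{t_i-2,\ \frac{d-2}{\gamma_i}\Big\},\qquad
\kappa_i'=\frac{t_i(1-2/d)}{\beta_i+b-1},\qquad
\bar\kappa=\max_i\max(\kappa_i,\kappa_i').
$$
Write $\|\mu\|_{\mathcal F}=\sup_{\varphi\in\mathcal F}|\int\varphi\,d\mu|$, and let $\mathbb P_n$ be the empirical measure of the data.

**Theorem 2.** For every architecture there is a discriminator class $\mathcal F$, depending only on $n$ and $\mathcal G$, with the following property. If $\hat g$ minimizes $\|Q_{g'}-\mathbb P_n\|_{\mathcal F}$ over $g'\in\mathcal G$ to within $\epsilon_{\rm opt}$, then
$$\sup_{g\in\mathcal G}\mathbb E\,W_1(Q_{\hat g},Q_g)\lessapprox n^{-1/(2+\bar\kappa)}+\sigma+\epsilon_{\rm opt}.$$
The generator and discriminator classes in the minimization can both be replaced by finite families of ReLU networks.

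Call layer $i$ *accessible* if there is $i_0<i$ with $\beta_{i_0}=b$ and
$$t_{i_0}\cdots t_{i-1}\ge d,\qquad t_{i+1}\cdots t_q\ge3,\qquad d_1,\dots,d_q\ge d+(t_i+1)\lceil d/t_{i_0}\rceil .$$

**Theorem 3.** If layer $i$ is accessible and $K$ is large enough, then $\mathfrak M_n(\sigma)\gtrapprox n^{-1/(2+\kappa_i)}+\sigma$.

Since $t_i-2\le t_i(1-2/d)$, we always have $\bar\kappa\le(1-2/d)\max_i t_i/\beta_i$. So Theorem 2 strictly improves the upper exponent in (1) for every architecture. Moreover, $\kappa_i=(1-2/d)t_i/\beta_i$ when $d\ge bt_i$. This gives the following.

**Corollary 4.** Suppose that an accessible layer $i$ maximizes $t_i/\beta_i$, that $d\ge bt_i$, and that $K$ is large enough. Then
$$\mathfrak M_n(\sigma)\approx n^{-\beta_i/(2\beta_i+t_i-2t_i/d)}+\sigma .$$

*Proof of Theorem 1 from Theorems 2 and 3.* Layer $i=\lceil\log_td\rceil$ is accessible with $i_0=0$, because $(t+1)\lceil d/t\rceil\le3d$. The three displayed rates are the values of $n^{-1/(2+\kappa_i)}$. It remains to check that $\kappa_i'\le\kappa_i$.

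This is clear if $d=t$ or $d\ge\beta t$. If $t\beta^2/(2\beta-1)\le d<\beta t$, then $\kappa_i'\le(d-2)/\beta^2\le\kappa_i$. In the remaining case, $t\ge4$ and $1-t/d<(\beta-1)^2/\beta^2\le(\beta-1)/\beta$. Hence
$$t(1-2/d)=t-2+2(1-t/d)\le(t-2)(2\beta-1)/\beta,$$
so $\kappa_i'\le(t-2)/\beta\le\kappa_i$. ∎

**Idea of the proofs.** Used directly, a node can perturb $r^{-t}$ regions of width $r$ independently. But the earlier layers can also give each of about $r^{-d}$ latent cubes its own address in $\mathbb R^t$. The node then acts as a lookup table and perturbs all these cubes independently. Smoothness limits the spacing of the addresses to $r^b$, and volume limits it to $r^{d/t}$. The direct use and these two limits produce the three phases.

The upper bound must rule out every other way of exploiting a degenerate input map. We use an algebraic dimension count (Lemma 5) that is insensitive to degeneracy.

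## 3. Preliminaries

In each dimension $m$, fix a real even Schwartz function $k$ whose Fourier transform is $1$ on the unit ball and $0$ outside the ball of radius $2$. Put $k_s=s^{-m}k(\cdot/s)$. Convolution with $k_s$ reproduces polynomials. The function $k$ is entire, and $k(\cdot+\mathrm iy)$ is bounded in Schwartz space for bounded $y$.

For dyadic $s<1$ put $\Delta_sF=(k_s-k_{2s})*F$, and put $\Delta_1F=k_1*F$. Let $\mathcal B_s$ be the set of bounded real functions with Fourier support in the ball of radius $2/s$. For bounded $F$, it contains $k_s*F$ and $\Delta_sF$. We use four standard facts.

**(F1)** For $\alpha>0$, both $\|F-k_s*F\|_\infty$ and $\|\Delta_sF\|_\infty$ are $\lesssim s^\alpha\|F\|_{C^\alpha}$.

**(F2)** If $u\in\mathcal B_s$, then $u=k_{s/4}*u$. Hence $u$ is entire, and $|\partial^\nu u(x+\mathrm iy)|\lesssim s^{-|\nu|}\|u\|_\infty$ for $|y|\lesssim s$.

**(F3)** Let $\eta,\epsilon\in(0,1/2]$. Suppose $\Psi$ is real on $[-1,1]^m$, and holomorphic and bounded by $1$ on the complex $\eta$-neighbourhood of this cube. Then on the cube $\Psi$ is within $\epsilon$ of a real polynomial of degree $\lesssim\eta^{-1}\log(1/(\eta\epsilon))$. This follows by truncating the Chebyshev series, whose coefficients are at most $2^m(1+c\eta)^{-|\nu|}$.

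**(F4)** For $\epsilon\le1$, the unit ball of a normed space of dimension $N$ can be partitioned into at most $(C/\epsilon)^N$ sets of diameter at most $\epsilon$.

Every $Q_g$ is supported in $\Omega=[-K,K]^D$. For dyadic $r\le1$, let
$$\Phi_r=\{\Delta_r\phi:\ \phi\text{ is 1-Lipschitz on }\mathbb R^D,\ \|\phi\|_\infty\le\operatorname{diam}\Omega\}.$$
Each $\varphi\in\Phi_r$ lies in $\mathcal B_r$ and satisfies $|\varphi|\lesssim r$, $|\nabla\varphi|\lesssim1$ and $|\nabla^2\varphi|\lesssim1/r$. Kantorovich duality and (F1) give the usual multiscale bound (compare [8]) for probability measures on $\Omega$:
$$W_1(Q,Q')\le\sum_{\delta\le r\le1}\|Q-Q'\|_{\Phi_r}+C\delta. \tag{2}$$
Sums over scales are always dyadic.

## 4. The upper bound

### 4.1 A dimension count

Polynomials of degree $N$ in $m$ variables form a space of dimension of order $N^m$. Their pushforwards to $\mathbb R^t$ span far less. The proof adapts Bernstein's growth argument for holonomic modules [2].

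**Lemma 5.** Let $I\subset\mathbb R^m$ be a box, and let $P:\mathbb R^m\to\mathbb R^t$ be any polynomial map of degree at most $s$, where $s\ge1$. For $N\ge1$, the space of signed measures
$$V=\{P_\#(R\,1_I\,dx):\ R\text{ a polynomial of degree at most }N\}$$
has dimension at most $C(m,t,s)N^t$.

*Proof.* We may take $I=[0,1]^m$. Suppose $R_1,\dots,R_J$ have linearly independent pushforwards. Then their Laplace transforms
$$L_j(\lambda)=\int_IR_j\,e^{\lambda\cdot P}dx,\qquad\lambda\in\mathbb R^t,$$
are linearly independent. Regard $v_j(\lambda)=R_je^{\lambda\cdot P}1_I$ as a compactly supported distribution in $x$. Consider the $J(N+1)^m$ distribution-valued maps
$$\lambda\mapsto\partial_x^\nu v_j(\lambda),\qquad \nu\in\{0,\dots,N\}^m,\quad j\le J. \tag{3}$$

*These maps are linearly independent.* Otherwise $\sum_jS_j(-\partial_x)v_j(\lambda)=0$ for all $\lambda$, where the polynomials $S_j$ are not all zero. Testing against $e^{\epsilon\zeta\cdot x}$ gives
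$$\sum_jS_j(\epsilon\zeta)\int_IR_j\,e^{\lambda\cdot P+\epsilon\zeta\cdot x}dx=0 .$$
Let $l$ be the lowest degree of a monomial occurring in any $S_j$, and let $S_j^{(l)}$ be the homogeneous part of degree $l$. Divide by $\epsilon^l$ and let $\epsilon\to0$. We obtain $\sum_jS_j^{(l)}(\zeta)L_j(\lambda)=0$ for all $\zeta$ and $\lambda$. So every $S_j^{(l)}$ vanishes, a contradiction.

*These maps lie in a small space.* Let $U_L$ be the span of the one-dimensional distributions $x^l1_{[0,1]}$, $\delta_0^{(l)}$ and $\delta_1^{(l)}$ for $0\le l\le L$. Differentiation and multiplication by $x$ both map $U_L$ into $U_{L+1}$. Therefore
$$\partial_x^\nu v_j(\lambda)=e^{\lambda\cdot P}\prod_{i=1}^m(\partial_i+\lambda\cdot\partial_iP)^{\nu_i}(R_j1_I)
=e^{\lambda\cdot P}\sum_{|\mu|\le mN}\lambda^\mu T_\mu,$$
with $T_\mu\in U_L^{\otimes m}$ and $L=(1+sm)N$.

Comparing dimensions gives $J(N+1)^m\le(mN+1)^t(3L+3)^m$, which proves the lemma. ∎

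### 4.2 One node at one frequency

Fix a constant $A$ and suppose $b>1$. An *$r$-weight* is a function on $\mathbb R^d$ of the form
$$\psi=w\cdot(\nabla\varphi)\circ\Gamma,\qquad\varphi\in\Phi_r,\quad\|\Gamma\|_{C^b}\le A,\quad\|w\|_{C^{b-1}}\le A,$$
where $\Gamma,w:\mathbb R^d\to\mathbb R^D$. A *labelling of cost $H$* is a map into a set with at most $e^H$ elements.

Describing a function $u\in\mathcal B_h$ on a bounded subset of $\mathbb R^t$ costs about $h^{-t}$. The next lemma improves on this when $u$ is seen only through $r$-weights.

**Lemma 6.** Let $t\le d<bt$ and $a=(bt-d)/(b-1)\in(0,t]$. Suppose $0<h\le\ell\le r\le1$ and $\ell^b\le h$. Consider pairs $(\pi,u)$, where $\pi:\mathbb R^d\to\mathbb R^t$ has $\|\pi\|_{C^b}\le A$, and $u\in\mathcal B_h$ has $\|u\|_\infty\le A$. These pairs have a labelling of cost
$$\lesssim h^{-t}(h/\ell)^a\log^{t+1}(2/h)$$
such that, whenever $(\pi,u)$ and $(\pi',u')$ have the same label,
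$$\Big|\int_{[0,1]^d}\psi(z)\,(u-u')(\pi(z))\,dz\Big|\lesssim\ell^b/h\qquad\text{for every $r$-weight }\psi .$$

*Proof.* The number $\rho_0=(h/\ell)^{1/(b-1)}$ lies in $[\ell,1]$. Choose $\rho\in[\rho_0,2\rho_0]$ with $1/\rho$ an integer, and put $M=2\rho/\ell\ge2$. Then
$$\rho^{b-1}\ell\asymp h,\qquad\rho^b\asymp hM,\qquad\ell^b/h\asymp M^{1-b}. \tag{4}$$
Write $v=u-u'\in\mathcal B_h$.

*Step 1: smoothing.* Let $\tilde\pi,\tilde\Gamma,\tilde w$ be the convolutions of $\pi,\Gamma,w$ with $k_\ell$. Put $\tilde\psi=\tilde w\cdot(\nabla\varphi)\circ\tilde\Gamma$. By (F1) and (F2),
$$|\psi-\tilde\psi|\lesssim\ell^{b-1}+\ell^b/r\lesssim\ell^b/h,\qquad|v\circ\pi-v\circ\tilde\pi|\lesssim\ell^b/h .$$
It therefore suffices to bound $\int\tilde\psi\,v\circ\tilde\pi$.

Apply (F2) to $\tilde w$ and $\nabla\tilde\Gamma$. For $|\operatorname{Im}z|\le\ell$ it gives $|\tilde w(z)|\lesssim1$ and $|\operatorname{Im}\tilde\Gamma(z)|\lesssim\ell\le r$. Applying (F2) to $\varphi$ then shows that the entire function $\tilde\psi$ is $O(1)$ on this strip.

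*Step 2: local polynomials.* Partition $[0,1]^d$ into cubes $c$ of side $\rho$, with centres $z_c$. Let $p_c$ be the Taylor polynomial of $\pi$ at $z_c$ of degree $\lceil b\rceil-1$, with the coefficients of the powers of $z-z_c$ rounded to multiples of $\rho^b$. For all $z\in\mathbb R^d$,
$$|(\pi-p_c)(z)|\lesssim(\rho+|z-z_c|)^b,\qquad|\nabla(\pi-p_c)(z)|\lesssim(\rho+|z-z_c|)^{b-1}.$$
Put $E=\tilde\pi-p_c=k_\ell*(\pi-p_c)$. For complex $z$ within distance $\ell$ of $c$, the decay of $k$ gives $|E(z)|\lesssim\rho^b$ and $|\nabla E(z)|\lesssim\rho^{b-1}$. Since $E$ is real on $\mathbb R^d$, (4) yields
$$|\operatorname{Im}E(z)|\lesssim h. \tag{5}$$

*Step 3: moving the Taylor remainder into the weight.* The remainder $E$ can be much larger than $h$, so it cannot be discarded. Instead we use the identity
$$v(\tilde\pi(z))=\int_{\mathbb R^t}k_{h/4}(E(z)-y)\,v(p_c(z)+y)\,dy,$$
which follows from (F2). Let $Y=[-C_1\rho^b,C_1\rho^b]^t$, with the constant $C_1$ chosen so that $|E|\le(C_1-1)\rho^b$ on $c$. By (4) and the decay of $k$, restricting the integral to $Y$ causes an error $O(M^{-b})$ for $z\in c$.

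Set $\Psi(z,y)=\tilde\psi(z)k_{h/4}(E(z)-y)$. Then $\|\Psi\|_{L^1(c\times Y)}\lesssim|c|$. By Step 1 and (5), $\Psi$ is holomorphic and $O(h^{-t})$ when $z$ is within $\ell$ of $c$ and $|\operatorname{Im}y|\le h$. When $c\times Y$ is rescaled to $[-1,1]^{d+t}$, this region contains a neighbourhood of width $\gtrsim1/M$.

By (F3), there is a polynomial $R$ of degree at most $N$, where $N\asymp M\log M$, with $|\Psi-R|\lesssim h^{-t}M^{-t-b}$ on $c\times Y$. Since $|Y|\asymp(hM)^t$, we get $\|R\|_{L^1(c\times Y)}\lesssim|c|$ and
$$\int_c\tilde\psi\,v\circ\tilde\pi\,dz=\int_{c\times Y}R(z,y)\,v(p_c(z)+y)\,dz\,dy+O(|c|M^{-b}). \tag{6}$$
Both $N$ and $Y$ can be chosen independently of $\pi$ and $\psi$.

*Step 4: the label.* Let $V_c$ be the space in Lemma 5 for the box $c\times Y$, the degree $N$ and the map $(z,y)\mapsto p_c(z)+y$. Give it the total variation norm. It depends on $\pi$ only through $p_c$, and $\dim V_c\lesssim N^t$.

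Integration of $u$ defines an element of the ball of radius $A$ in $V_c^*$. For each possible $p_c$, use (F4) to fix a partition of this ball into sets of diameter at most $M^{-b}$. The label of $(\pi,u)$ records, for every $c$, the polynomial $p_c$ and the set containing $u$.

If two labels agree, the integral on the right of (6) is at most $M^{-b}\|R\|_{L^1}\lesssim|c|M^{-b}$ in absolute value. Summing over $c$ and using (4) proves the required estimate. The cost is
$$\lesssim\rho^{-d}\big(\log(2/\rho)+N^t\log M\big)\lesssim\rho^{t-d}\ell^{-t}\log^{t+1}(2/h),$$
and $\rho^{t-d}\ell^{-t}\asymp h^{-t}(h/\ell)^a$. ∎

### 4.3 The entropy of the model at one scale

Put $\delta=n^{-1/(2+\bar\kappa)}$. Call a dyadic scale $r\in[\delta,1]$ *fine* if $r^{d-2}\le\delta^{\bar\kappa}$, and *coarse* otherwise.

**Proposition 7.** For each fine $r$, the class $\mathcal G$ has a labelling of cost $H_r\lessapprox r^{-2}\delta^{-\bar\kappa}$ such that $\|Q_g-Q_{g'}\|_{\Phi_r}\lessapprox\delta$ whenever $g$ and $g'$ have the same label.

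*Proof.* Fix a representation of each $g\in\mathcal G$. Precompose it with a fixed smooth compactly supported map that equals the identity on $[0,1]^d$. This does not change $Q_g$. Let $G_{<i}$ denote the resulting input to layer $i$, and let $G_{>i}=G_q\circ\cdots\circ G_{i+1}$. The maps $G_{<i}$ have bounded $C^b$ norms.

*The label.* First record which inputs each node uses, at cost $O(1)$.

Now consider a node $f$ in layer $i$, and write $(t,\beta)=(t_i,\beta_i)$. Its input map $\pi$ consists of $t$ coordinates of $G_{<i}$. Put $h_*=\delta^{1/\beta}$. By (F1),
$$\Big\|f-\sum_{h_*\le h\le1}\Delta_hf\Big\|_\infty\lesssim\delta .$$
For each dyadic $h\in[h_*,1]$, put
$$\lambda(h)=(\delta h^{1-\beta})^{1/b},\qquad\ell=\min(r,\lambda(h)).$$
Then $\ell^b\le h$, because $\delta\le h^\beta$. There are two cases.

- If $d\ge bt$ or $\ell\le h$, record $\Delta_hf$ on $[-K,K]^t$ to uniform accuracy $O(\delta)$. By (F3) and (F4), this costs $\lessapprox h^{-t}$.
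- Otherwise, record the label that Lemma 6 assigns to $(\pi,h^{-\beta}\Delta_hf)$. The resulting error for $\Delta_hf$ is $\lesssim h^{\beta-1}\ell^b\le\delta$.

*Accuracy.* Let $g$ and $g'$ have the same label. If $b=1$, only the first case occurs. Corresponding nodes then differ by $\lessapprox\delta$ on $[-K,K]^t$. Since all nodes are Lipschitz, $|g-g'|\lessapprox\delta$ on $[0,1]^d$, which suffices.

Let $b>1$. Summing over $h$, corresponding nodes $f,f'$ satisfy
$$\Big|\int_{[0,1]^d}\psi\,(f-f')\circ\pi\Big|\lessapprox\delta\qquad\text{for every $r$-weight }\psi, \tag{7}$$
where $\pi$ is the input map of that node in $g$.

Replace the layers of $g$ by those of $g'$ one at a time, starting from the last. Interpolate each replacement by $G_i^s=sG_i+(1-s)G_i'$. For $\varphi\in\Phi_r$ this gives the exact identity
$$\varphi\circ g-\varphi\circ g'=\sum_i\sum_{j\le d_{i+1}}\int_0^1\big[w_{ijs}\cdot(\nabla\varphi)\circ\Gamma_{is}\big]\,(f_{ij}-f'_{ij})\circ\pi_{ij}\,ds,$$
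where $f_{ij}$ is node $j$ of layer $i$, $\pi_{ij}$ is its input map in $g$, and
$$\Gamma_{is}=G'_{>i}\circ G_i^s\circ G_{<i},\qquad w_{ijs}=(\partial_jG'_{>i})\circ G_i^s\circ G_{<i}.$$
These maps are bounded in $C^b$ and $C^{b-1}$ respectively. So each bracket is an $r$-weight, for a constant $A$ depending only on $\mathcal G$. Integrating in $z$ and applying (7) gives $\|Q_g-Q_{g'}\|_{\Phi_r}\lessapprox\delta$.

*Cost.* There are $O(\log n)$ pairs consisting of a node and a scale $h$. Call a quantity *affordable* if it is at most $r^{-2}\delta^{-\bar\kappa}$. It suffices to show that each pair has affordable cost, up to logarithms.

Put $\alpha=\bar\kappa d/(d-2)$. Since $r$ is fine, $r\le\delta^{\alpha/d}$. Hence $\delta^{-\alpha}$ is affordable.

If $d\ge bt$, then $\bar\kappa\ge\kappa_i$ gives $\alpha\ge t/\beta$. So $h^{-t}\le\delta^{-\alpha}$ is affordable.

If $d<bt$, the definition of $\bar\kappa$ gives
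$$\bar\kappa\ge\frac{t-2}\beta,\qquad\alpha\ge\frac d{b\beta},\qquad\alpha\ge\frac t{\beta+b-1}. \tag{8}$$
In particular, $r\le h_*^{1/b}$. Define $T(h,\ell)=h^{-t}\min(1,h/\ell)^a$. In both cases of the construction, the cost is, up to logarithms, at most
$$T(h,\ell)=\max\{T(h,r),\,T(h,\lambda(h))\}.$$

Consider the first term. Since $a\le t$, we have $T(h,r)\le T(h_*,r)$. If $r\le h_*$, then $r^2T(h_*,r)\le h_*^{2-t}$. On the interval $h_*\le r\le h_*^{1/b}$, the function $r^2T(h_*,r)$ is a constant times a power of $r$. Its endpoint values are $h_*^{2-t}$ and $h_*^{-(d-2)/b}$. Both are at most $\delta^{-\bar\kappa}$ by (8), so the first term is affordable.

For the second term, let $h_1=\delta^{1/(\beta+b-1)}$, so that $\lambda(h_1)=h_1$. If $h\ge h_1$, then $T(h,\lambda(h))\le h_1^{-t}$. On $[h_*,h_1]$, the function $T(h,\lambda(h))$ is a constant times a power of $h$. Its endpoint values are $h_*^{-d/b}$ and $h_1^{-t}$. Both are at most $\delta^{-\alpha}$ by (8), so the second term is affordable too. ∎

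### 4.4 Proof of Theorem 2

We apply the pairwise-witness construction of Yatracos [14] and of [7] separately at each scale.

For coarse $r$, let $\mathcal F_r=\Phi_r$. For fine $r$, choose one generator for each label in Proposition 7. For each pair of these representatives, choose $\varphi\in\Phi_r$ that attains the $\Phi_r$-distance between their laws to within $\delta$. Let $\mathcal F_r$ be the set of chosen functions, so that $|\mathcal F_r|\le e^{2H_r}$.

In both cases,
$$\|Q_g-Q_{g'}\|_{\Phi_r}-\|Q_g-Q_{g'}\|_{\mathcal F_r}\lessapprox\delta\qquad(g,g'\in\mathcal G).$$
Put $\mathcal F=\bigcup_{\delta\le r\le1}\mathcal F_r$. By (2),
$$W_1(Q_g,Q_{g'})\lessapprox\|Q_g-Q_{g'}\|_{\mathcal F}+\delta\qquad(g,g'\in\mathcal G). \tag{9}$$

Let $g$ be the true generator, and let $\mathbb Q_n$ be the empirical measure of the noiseless points $g(Z_j)$. For fine $r$, the functions in $\mathcal F_r$ are $O(r)$. Hoeffding's maximal inequality gives
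$$\mathbb E\|\mathbb Q_n-Q_g\|_{\mathcal F_r}\lesssim r\sqrt{(1+H_r)/n}\lessapprox\sqrt{\delta^{-\bar\kappa}/n}=\delta .$$

For coarse $r$, (F2) gives $\|\mathbb Q_n-Q_g\|_{\Phi_r}\lesssim r\|k_{r/4}*(\mathbb Q_n-Q_g)\|_{L^1}$. Since $g$ is Lipschitz, the support of $Q_g$ can be partitioned into $O(r^{-d})$ sets $S$ of diameter at most $r$. Bounding the variance at each point $x$, we get
$$\mathbb E\|k_{r/4}*(\mathbb Q_n-Q_g)\|_{L^1}\le\sum_S\sqrt{\frac{Q_g(S)}n}\int\sup_{y\in S}|k_{r/4}(x-y)|\,dx\lesssim\sqrt{\frac{r^{-d}}n}.$$
Thus $\mathbb E\|\mathbb Q_n-Q_g\|_{\Phi_r}\lesssim\sqrt{r^{2-d}/n}\le\delta$.

All functions in $\mathcal F$ are $O(1)$-Lipschitz, so $\mathbb E\|\mathbb P_n-\mathbb Q_n\|_{\mathcal F}\lesssim\sigma$. Altogether,
$$\mathbb E\|\mathbb P_n-Q_g\|_{\mathcal F}\lessapprox\delta+\sigma. \tag{10}$$
The definition of $\hat g$ gives $\|Q_{\hat g}-Q_g\|_{\mathcal F}\le2\|\mathbb P_n-Q_g\|_{\mathcal F}+\epsilon_{\rm opt}$. Combining this with (9) and (10) proves the risk bound.

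For the last assertion, note that $\mathcal G$ on $[0,1]^d$ and $\mathcal F$ on $\Omega$ are uniformly bounded and uniformly Lipschitz. Take finite $\delta$-nets of both in the uniform norm. Replace each element by its piecewise linear interpolant on a regular simplicial grid of mesh at most $\delta$, precomposed with coordinatewise clipping to its domain.

The resulting functions are continuous and piecewise linear, hence ReLU networks [1]. They are $O(1)$-Lipschitz, and the generators still take values in $\Omega$. Each new class is within Hausdorff distance $O(\delta)$ of the old one. So (9), (10) and the inequality for $\hat g$ persist, with additional errors $\lessapprox\delta$. ∎

## 5. The lower bound

Fix an accessible layer $i$ and write $(t,\beta,\gamma)=(t_i,\beta_i,\gamma_i)$. Nodes that copy, add or subtract bounded inputs are admissible in every layer, within its arity: cut them off smoothly outside a bounded set and take $K$ large.

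### 5.1 A testing lemma

Let $r=2^{-J}$. The *core* of a dyadic interval of length $r$ in $[0,1]$ is its closed middle half.

Fix a smooth, nonzero, 1-periodic function $\chi$ with $0\le\chi\le1/8$, supported in $[3/8,5/8]+\mathbb Z$. Put $B(x)=\chi(x/r)$. Also fix a smooth $\eta:\mathbb R\to[0,1]$ that equals $1$ on $[-1/8,1/8]$ and is supported in $[-1/4,1/4]$.

An *$m$-cell* is a set $c=I_1\times\dots\times I_m\times[0,1]^{d-m}$ in which each $I_j$ is a core. Denote its centre by $z_c$. As in [7], we perturb one coordinate of the identity map.

**Lemma 8.** Let $\mathcal C$ be a family of at least $(2r)^{-m}$ distinct $m$-cells. Suppose that smooth functions $F_\omega$ on $[0,1]^d$, indexed by $\omega\in\{\pm1\}^{\mathcal C}$, satisfy:

1. $F_\omega(z)=\delta\omega_cB(z_1)$ on each $c\in\mathcal C$;
2. $F_\omega(z)=0$ whenever $B(z_1)=0$;
3. $|\partial_1F_\omega|\le A\delta/r$;
4. $g_\omega(z)=(z+F_\omega(z)e_1,0)\in\mathbb R^D$ agrees on $[0,1]^d$ with a member of $\mathcal G$.

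There is $c_0=c_0(A,d)\in(0,1)$ such that, if $r\le c_0$, $\delta\le c_0r$ and $n\delta^2\le c_0r^{2-m}$, then $\mathfrak M_n(\sigma)\gtrsim\delta$.

*Proof.* For fixed $z_2,\dots,z_d$, the map $z_1\mapsto z_1+F_\omega(z)$ is an increasing diffeomorphism of $[0,1]$. It fixes every point outside the middle quarters of the dyadic intervals, and so it preserves each middle quarter.

Thus $Q_{g_\omega}$ has density $1+O(\delta/r)\ge1/2$ on $[0,1]^d\times\{0\}$. Bounding Kullback–Leibler divergence by $\chi^2$-divergence gives $\mathrm{KL}(Q_{g_\omega},Q_{g_{\omega'}})\lesssim\delta^2/r^2$. Adding noise cannot increase this.

The function
$$\phi(x)=\sum_{c\in\mathcal C}\frac{\omega_c-\omega_c'}2\,(x_1-z_{c,1})\prod_{j\le m}\eta\Big(\frac{x_j-z_{c,j}}r\Big)$$
is $O(1)$-Lipschitz, and
$$\phi(g_\omega(z))-\phi(g_{\omega'}(z))=2\delta\sum_{c:\,\omega_c\ne\omega_c'}1_c(z)B(z_1)\prod_{2\le j\le m}\eta\Big(\frac{z_j-z_{c,j}}r\Big).$$
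Integrating gives $W_1(Q_{g_\omega},Q_{g_{\omega'}})\gtrsim\delta r^m\,\#\{c:\omega_c\ne\omega_c'\}$.

The Varshamov–Gilbert lemma provides $2^{|\mathcal C|/8}$ sign vectors at mutual Hamming distance at least $|\mathcal C|/8$. The corresponding laws are $\gtrsim\delta$ apart in $W_1$. Their $n$-sample divergences are $\lesssim n\delta^2/r^2\lesssim c_0|\mathcal C|$. Fano's inequality [12, Chapter 2] finishes the proof. ∎

### 5.2 Direct perturbations

Take all $t$-cells, put $\delta=c_0r^\beta$, and let
$$F_\omega(z)=\delta B(z_1)\sum_c\omega_c\prod_{j\le t}\eta\Big(\frac{z_j-z_{c,j}}{2r}\Big).$$
Conditions 1–3 hold. The function $z_1+F_\omega$ depends on $t$ variables and has bounded $C^\beta$ norm after a cutoff, so it is a node of layer $i$. Letting the other nodes copy coordinates gives condition 4.

Choose the largest dyadic $r\le n^{-1/(2\beta+t-2)}$. Lemma 8 recovers the bound of [7]:
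$$\mathfrak M_n(\sigma)\gtrsim n^{-\beta/(2\beta+t-2)}. \tag{11}$$

### 5.3 Smooth addresses

The next construction is an additive, finite-scale relative of the examples of Whitney [13] and Kaufman [6], which show that Sard's theorem fails at low smoothness. Like Kolmogorov's superposition theorem [5], it encodes cubes by sums of univariate functions.

**Lemma 9.** For every $J\ge1$, there are at least $2^{J-1}$ cores, called *good*, and smooth maps $s_1,\dots,s_d:\mathbb R\to\mathbb R^t$ with the following properties.

- Each $s_j$ is constant on each good core, and $\|s_j\|_{C^b}\lesssim1$.
- The values $x_c$ of $\pi(z)=\sum_js_j(z_j)$ on distinct products $c$ of $d$ good cores are at least $h$ apart in the maximum norm, where $h\asymp J^{-b-1}r^\gamma$ and $h\le r^\gamma$.

*Proof.* Put $\tau=1/(32J)$. Choose a smooth 1-periodic $\theta$ that equals $0$ on $[\tau,\frac12-\tau]$ and $1$ on $[\frac12+\tau,1-\tau]$, with $\|\theta^{(l)}\|_\infty\lesssim J^l$ for $0\le l\le\lceil b\rceil$.

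For $0\le\nu<J$, the value $\theta(2^\nu x)$ is the $(\nu+1)$-st binary digit of $x\in[0,1]$, except on $2^{\nu+2}$ intervals of length $\tau2^{-\nu}$. Each exceptional interval has an endpoint in $r\mathbb Z$, so it meets at most $4\tau2^{-\nu}/r$ cores. In total, at most $16J\tau/r=2^{J-1}$ cores are met. Call the others good.

We distribute the $Jd$ digits cyclically among the $t$ output coordinates. For $0\le\nu<J$ and $1\le j\le d$, define integers $l=l(\nu,j)\ge0$ and $v=v(\nu,j)\in\{1,\dots,t\}$ by $\nu d+j=lt+v$. Put $\Lambda=2^{\gamma t/d}\ge2$ and
$$s_j(x)=J^{-b-1}\sum_{\nu=0}^{J-1}\Lambda^{-l(\nu,j)}\,\theta(2^\nu x)\,e_{v(\nu,j)} .$$
This is constant on each good core. Since $\Lambda^{-l(\nu,j)}\asymp2^{-\gamma\nu}$ and $\gamma\ge b$,
$$\|s_j\|_{C^b}\lesssim J^{-b-1}\sum_{\nu<J}2^{-\gamma\nu}(J2^\nu)^b\lesssim1 .$$

Each coordinate of $x_c$ has the form $J^{-b-1}\sum_{l\le L}\epsilon_l\Lambda^{-l}$, with $\epsilon_l\in\{0,1\}$ and $\Lambda^{-L}\asymp r^\gamma$. The map $(\nu,j)\mapsto(l,v)$ is injective, so distinct cells give distinct digit strings in some coordinate. Because $\Lambda\ge2$, the sums $\sum_l\epsilon_l\Lambda^{-l}$ for distinct strings differ by at least $\Lambda^{-L}$. ∎

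### 5.4 A node as a lookup table

Let $\mathcal C$ consist of all products of $d$ good cores, so that $|\mathcal C|\ge(2r)^{-d}$. Put $\delta=c_0h^\beta$ and $\zeta(y)=y_1\prod_{v\le t}\eta(y_v)$, and define
$$f_\omega(x)=\delta\sum_{c\in\mathcal C}\omega_c\,\zeta\Big(\frac{x-x_c}h\Big).$$
The supports of the summands are at least $h/2$ apart. Hence $\|f_\omega\|_{C^\beta}\lesssim1$ and $\|\nabla f_\omega\|_\infty\lesssim\delta/h$.

We cannot use $f_\omega\circ\pi$ itself as the perturbation, because it oscillates quickly between the cells. We cancel these oscillations with a second copy of the same node. Let $B^*$ equal $B$ on the good cores and $0$ elsewhere. It is smooth, and $\|hB^*\|_{C^b}\lesssim hr^{-b}\le1$. Define
$$F_\omega(z)=f_\omega\big(\pi(z)+hB^*(z_1)e_1\big)-f_\omega\big(\pi(z)\big).$$

We check the four conditions of Lemma 8 with $m=d$.

1. On $c\in\mathcal C$ we have $\pi=x_c$. Since $0\le B\le1/8$, it follows that $F_\omega=\delta\omega_cB(z_1)$.
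2. If $B(z_1)=0$, the two terms cancel.
3. The function $F_\omega$ vanishes unless $z_1$ lies in the support of $B^*$, which is interior to the good cores. There $\partial_1\pi=0$, so $|\partial_1F_\omega|\le\|\nabla f_\omega\|_\infty\,h\|B'\|_\infty\lesssim\delta/r$.
4. Let every hidden layer carry a copy of $z$. Each of the $t+1$ functions $\pi_1,\dots,\pi_t,\ \pi_1+hB^*(z_1)$ is a sum of $d$ univariate functions of bounded $C^b$ norm. Layer $i_0$ computes partial sums of up to $t_{i_0}$ terms, using $(t+1)\lceil d/t_{i_0}\rceil$ nodes. Since $t_{i_0}\cdots t_{i-1}\ge d$, the sums can be completed by layer $i-1$. Layer $i$ evaluates $f_\omega$ twice. Since $t_{i+1}\cdots t_q\ge3$, the remaining layers can form $z_1+F_\omega(z)$.

Choose the largest dyadic $r\le n^{-1/(2\beta\gamma+d-2)}$. Since $h\le r^\gamma$, we have $\delta\le c_0r$ and $n\delta^2\le c_0r^{2-d}$. Lemma 8 gives
$$\mathfrak M_n(\sigma)\gtrsim h^\beta\gtrapprox n^{-\beta\gamma/(2\beta\gamma+d-2)}. \tag{12}$$
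Together, (11) and (12) give $\mathfrak M_n(\sigma)\gtrapprox n^{-1/(2+\kappa_i)}$.

### 5.5 The noise term

It remains to prove $\mathfrak M_n(\sigma)\gtrapprox\sigma$ for $\sigma>0$. We use a standard moment-matching argument.

Choose an integer $L\asymp\log n$ with $L!\ge n^2$. Let $P_L$ be the Legendre polynomial of degree $L$ on $[0,1]$. It is orthogonal to polynomials of lower degree, $|P_L|\le1$, and $\int_0^1P_L^2=1/(2L+1)$. Markov's inequality gives $\|P_L^{(l)}\|_\infty\le(2L^2)^l$.

Put $\epsilon=\frac12(2L^2)^{-\lceil\beta_0\rceil}$. Let $T_0(x)=x$, and let $T_1$ be the quantile function of the density $1+\epsilon P_L$ on $[0,1]$. This density is at least $1/2$ and has bounded derivatives up to order $\lceil\beta_0\rceil$. So $T_0$ and $T_1$ have bounded $C^{\beta_0}$ norms, and the maps $g_j(z)=\sigma T_j(z_1)e_1$ extend to members of $\mathcal G$. Testing against $\sigma P_L(x_1/\sigma)/(2L^2)$, which is 1-Lipschitz on the common support, gives
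$$W_1(Q_{g_0},Q_{g_1})\ge\frac{\sigma\epsilon}{2L^2(2L+1)}\gtrapprox\sigma .$$

Let $p$ be the standard normal density. The Hermite identity gives $\|p^{(L)}\|_{L^1}\le\sqrt{L!}$. By orthogonality and Taylor's formula, the $L^1$ distance between the two laws of one observation is
$$\epsilon\int\Big|\int_0^1p(x-y)P_L(y)\,dy\Big|\,dx\le\frac{\|p^{(L)}\|_{L^1}}{L!}\le\frac1n .$$
The two $n$-sample laws are therefore within $1/2$ in total variation. Le Cam's two-point bound [12, Chapter 2] gives $\mathfrak M_n(\sigma)\gtrapprox\sigma$. This completes the proof of Theorem 3. ∎

## 6. What remains open

The logarithmic factors are not optimized. For $t\in\{2,3\}$, the bounds can differ in the window $t<d<t\beta^2/(2\beta-1)$, which is empty when $\beta\le2$. For unequal layers, they match whenever $\bar\kappa=\kappa_i$ for an accessible layer $i$; I do not claim sharpness otherwise. Finally, as in [7] and in the general model of [10], the discriminator class is built from the generator class, and no claim is made about efficient computation.
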